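# Weakly countably determined spaces of prescribed complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés separated the projective levels of the hierarchy of weakly countably determined Banach spaces. We show in ZFC that every level of his hierarchy is distinct from every other, and that complexity can be prescribed exactly. For each nonempty separable metrizable space $M$ there is an adequate Gul'ko compact $K_M$ such that, for every nice class $\mathcal C$, the space $C(K_M)$ is weakly $\mathcal C$-determined if and only if $M\in\mathcal C$. This follows from a realization theorem which, together with its converse, describes all complexities of weakly countably determined $C(K)$ spaces. We also obtain $2^{\mathfrak c}$ spaces of independent complexities, and a space with Nagami index at most $\mathfrak c$ and index of $\mathcal K$-determination $2^{\mathfrak c}$.

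## 1. Introduction

Topological spaces are Tychonoff. Banach spaces are real, and carry the weak topology when regarded as topological spaces. $C_p(K)$ is $C(K)$ with the pointwise topology.

An *usco* is an upper semicontinuous map with compact, possibly empty, values. Write $Y\preceq N$ if there is an usco from $N$ to $Y$ whose values cover $Y$. We measure the complexity of $Y$ by
$$\operatorname{Sp}(Y)=\{N\text{ separable metrizable}:Y\preceq N\}.$$
The space $Y$ is *Lindelöf $\Sigma$* if $\operatorname{Sp}(Y)\ne\emptyset$. A Banach space with this property is *weakly countably determined* (WCD), and a compact space $K$ is *Gul'ko* if $C(K)$ is WCD.

A family $K$ of subsets of a set $\Gamma$ is *adequate* if a set belongs to $K$ exactly when all its finite subsets do. Such a family is a compact subset of $2^\Gamma$.

Following [4], a class $\mathcal C$ of separable metrizable spaces is *nice* if it is closed under closed subspaces, continuous images, countable products, and preimages under continuous maps between Polish spaces. We assume that nice classes contain a nonempty space. A Banach space $X$ is *weakly $\mathcal C$-determined* if
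$$X=\bigcup_{a\in A}\bigcap_{n\ge1}K_{a|n}$$
for some $A\subset\omega^\omega$ in $\mathcal C$ and some weak\* compact sets $K_s\subset X^{**}$.

### Previous results

Talagrand [12] used an adequate family to construct a WCD space that is not weakly $\mathcal K$-analytic. The strongest separation theorem I know is the following.

> **Theorem (Avilés [4, Theorem 4]).** For each $n\ge1$ there is a weakly $\Sigma^1_{n+1}$-determined Banach space that is not weakly $\Sigma^1_n$-determined.

His proof uses the Reznichenko families of trees of Argyros, Arvanitakis and Mercourakis [1, 2]. For any $A\subset\omega^\omega$, it gives a compact space whose index set has a "determining function" into $wf(A)\times\omega^\omega$, but none into $A$ [4, Theorems 16 and 17]. Here $wf(A)$ is the set of trees with no branch in $A$. The two bounds are a quantifier apart, so they do not identify the complexity of the example. Avilés also proved that Talagrand's method of *cofinal* adequate families is available only on coanalytic sets [4, Theorem 11].

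Gartside and Mamatelashvili [10] later constructed a Tukey antichain of $2^{\mathfrak c}$ separable metrizable spaces (see also [9, §3.2]). They applied the relative Tukey order to the complexity of WCD spaces and Gul'ko compacta. I know of no earlier theorem that realizes a prescribed complexity exactly.

### New results

For a nonempty space $L$ put
$$\widehat L=L^\omega\times\omega^\omega .$$
Recall that Lindelöf spaces, and all their products, are realcompact.

**Theorem A (realization).** *Let $L$ be a nonempty realcompact space and $\kappa$ an infinite cardinal. There is an infinite adequate family $K$ of countable sets such that $C(K)\preceq\widehat L$ and, for every metrizable $N$ of weight at most $\kappa$,*
$$C(K)\preceq N\iff C_p(K)\preceq N\iff\widehat L\preceq N .$$
*These conditions are also equivalent to $E\preceq N$, for a fixed closed subspace $E\subset C(K)$ with an unconditional basis. If $L$ is separable metrizable and $\kappa=\omega$, then $K$ can be taken of weight at most $\mathfrak c$.*

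**Corollary B (complete separation).** *For every nonempty separable metrizable $M$ there is an adequate Gul'ko compact $K_M$ of weight at most $\mathfrak c$ such that, for every nice class $\mathcal C$,*
$$C(K_M)\text{ is weakly }\mathcal C\text{-determined}\iff M\in\mathcal C.$$
*Hence, for nice classes $\mathcal C$ and $\mathcal D$, every weakly $\mathcal C$-determined Banach space is weakly $\mathcal D$-determined if and only if $\mathcal C\subset\mathcal D$.*

Avilés's theorem is the case $\mathcal C=\Sigma^1_{n+1}$, $\mathcal D=\Sigma^1_n$. Even there we get more. If $M$ is a universal $\Sigma^1_{n+1}$ set, then $C(K_M)$ is determined by no nice class that omits a $\Sigma^1_{n+1}$ set. The corollary also shows that the coanalytic barrier for cofinal adequate families does not apply to adequate families in general.

Theorem A produces every complexity that an infinite-dimensional WCD space $C(K)$ can have.

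**Theorem C (converse).**

1. *If $K$ is an infinite Gul'ko compact, then $C(K)^\omega\times\omega^\omega\preceq C(K)$. Consequently the classes $\operatorname{Sp}(C(K))$, for $K$ an infinite Gul'ko compact, are exactly the classes $\operatorname{Sp}(\widehat L)$, for $L$ a nonempty Lindelöf $\Sigma$-space.*
2. *One cannot replace $\widehat L$ by $L$ in Theorem A: if $M\subset2^\omega$ is a Bernstein set, no compact $K$ satisfies $\operatorname{Sp}(C(K))=\operatorname{Sp}(M)$.*

We give two applications.

**Theorem D.** *There are $2^{\mathfrak c}$ adequate Gul'ko compacta $K_\xi$, of weight at most $\mathfrak c$, with the following property. For every countable set $J$ of indices there is a nice class $\mathcal C$ such that $C(K_\xi)$ is weakly $\mathcal C$-determined exactly when $\xi\in J$.*

In particular, for $\xi\neq\eta$ the space $C(K_\xi)$ is not isomorphic to a quotient of a subspace of $C(K_\eta)$.

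The *Nagami index* $Nag(X)$ is the least infinite $\lambda$ such that $X\preceq N$ for some $N$ of weight at most $\lambda$. The index $\ell\Sigma(X)$ is defined in the same way with $N$ metrizable. Clearly $Nag(X)\le\ell\Sigma(X)\le2^{Nag(X)}$. The indices can differ for topological spaces [6]. Their precise relation for Banach spaces was left open in [5, Introduction]. We show that the exponential upper bound is attained.

**Corollary E.** *If $\lambda$ is infinite and $\lambda^\omega=\lambda$, there is a Corson compact $K$ with $Nag(C(K))\le\lambda$ and $\ell\Sigma(C(K))=2^\lambda$.*

Gluing trees by freely adding common successors is Reznichenko's idea, developed in [1, 2]. Our use of blocked paths is modelled on [4, Lemma 18], which extends a lemma of Argyros, Arvanitakis and Mercourakis. The new point is to index the trees by the *remainder* of $L$ in a compactification, and to label the vertices by points of $L$. The blocked paths can then be used to reconstruct $L$ from any space that determines $C(K)$.

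## 2. Preliminaries

We use the following standard facts.

**(U1)** A set-valued map $\Phi$ is usco if and only if, whenever $y_j\to y$ and $x_j\in\Phi(y_j)$, the net $(x_j)$ has a cluster point in $\Phi(y)$.

**(U2)** An usco from $N$ to $Y$ has closed graph in $N\times Z$ for every space $Z\supset Y$. A map with closed graph into a compact space is usco. Compositions, products and intersections of uscos are usco.

Thus $\preceq$ is transitive and respects products. Closed subspaces and continuous images of $Y$ are $\preceq Y$. Since $\widehat L^{\,\omega}\cong\widehat L\cong\widehat L\times\omega$, we also have:

**(U3)** The class of spaces $Y\preceq\widehat L$ contains $L$ and all Polish spaces. It is closed under closed subspaces, continuous images, countable products and countable unions.

The first lemma is a standard argument going back to Talagrand [11].

**Lemma 1.** *If $D$ is linearly dense in a Banach space $X$ and $D\preceq\widehat L$, then $X\preceq\widehat L$.*

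*Proof.* The span of $D$ is a countable union of continuous images of the spaces $(\mathbb R\times D)^n$. So there is an usco $\Phi$ from $\widehat L$ onto it. The map
$$(y_n)_n\longmapsto\bigcap_n\big(\Phi(y_n)+2^{-n}B_{X^{**}}\big)$$
is an usco from $\widehat L^{\,\omega}$ to $(X^{**},w^*)$. Its values lie in $X$, because $X$ is norm closed in $X^{**}$. They cover $X$, because the span of $D$ is norm dense. ∎

**Lemma 2.** *Let $\mathcal C$ be a nice class.*

*(a) If $M$ is separable metrizable and $M\preceq N\in\mathcal C$, then $M\in\mathcal C$.*

*(b) A Banach space $X$ is weakly $\mathcal C$-determined if and only if $X\preceq N$ for some $N\in\mathcal C$.*

*(c) For nonempty separable metrizable $N$, the separable metrizable spaces $M\preceq\widehat N$ form the smallest nice class containing $N$.*

*Proof.* Regard $M$ and $N$ as subsets of the Hilbert cube $Q$.

(a) The set $N\times Q$ is the preimage of $N$ under a projection, so it is in $\mathcal C$. The graph of the usco is closed in $N\times Q$ and projects onto $M$.

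(b) If $X=\bigcup_{a\in A}\bigcap_{n\ge1}K_{a|n}$, then $a\mapsto\bigcap_nK_{a|n}$ is an usco from $A$ onto $X$, by compactness.

Conversely, let $\Phi$ be an usco from $N\in\mathcal C$ onto $X$, and let $q:\omega^\omega\to Q$ be a continuous surjection. Then $A=\{m^\frown a:m\in\omega,\ q(a)\in N\}$ belongs to $\mathcal C$. Let $K_{m^\frown s}$ be the weak\* closure of $mB_X\cap\Phi(N\cap q([s]))$, where $[s]$ is the set of infinite extensions of $s$. If $q(a)\in N$, upper semicontinuity gives
$$\bigcap_nK_{m^\frown(a|n)}=mB_X\cap\Phi(q(a)).$$
The union of these sets is $X$.

(c) The preimage of $M$ under a continuous map defined on a Polish space $Z$ is homeomorphic to a closed subset of $Z\times M$. So the class is nice by (U3). Every nice class contains a singleton, hence all Polish spaces. If it contains $N$, it therefore contains $\widehat N$, and (a) applies. ∎

## 3. The construction

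Fix a nonempty realcompact space $L$ and an infinite cardinal $\kappa$. Choose a compactification $bL$ and a set $H$ of continuous functions $bL\to[0,1]$ such that:

- every $h\in H$ is strictly positive on $L$;
- every $z\in bL\setminus L$ is a zero of some $h\in H$.

The existence of such an $H$ for $bL=\beta L$ is a standard characterization of realcompactness [7, §3.11]. If $L$ is separable metrizable, we instead take a metric compactification with metric $d\le1$, and $H=\{d(z,\cdot):z\in bL\setminus L\}$.

A *colour* is a pair $c=(h,\xi)\in H\times\kappa^+$, and we write $h_c=h$. We define *vertices* and *paths* by recursion. A path will be a colour together with a finite sequence of vertices, written $(c;\gamma_0,\dots,\gamma_{n-1})$. Its *length* is $n$.

Let $\Pi_0$ consist of one path of length $0$ for each colour. Suppose that $\alpha<\kappa^+$ and $\Pi_\alpha$ is defined. A *vertex of rank $\alpha$* is any triple $\gamma=(\alpha,x,P)$, with $x\in L$, $P\subset\Pi_\alpha$ and $|P|\le\kappa$, such that:

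**(V1)** distinct members of $P$ have different colours and no common vertex;

**(V2)** if $P$ contains a path of colour $c$ and length $n$, then $h_c(x)<2^{-n}$.

Write $f(\gamma)=x$ and $P(\gamma)=P$. Put
$$\Pi_{\alpha+1}=\Pi_\alpha\cup\{p^\frown\gamma:\gamma\text{ is a vertex of rank }\alpha,\ p\in P(\gamma)\},$$
where $p^\frown\gamma$ has the colour of $p$. Take unions at limit ordinals. The paths are the members of $\bigcup_{\alpha<\kappa^+}\Pi_\alpha$, and $\Gamma$ is the set of all vertices.

The set $\Gamma$ is infinite. If $L$ is separable metrizable and $\kappa=\omega$, then $|\Gamma|\le\mathfrak c$ by induction on the rank, since $\mathfrak c^\omega=\mathfrak c$.

In any path $(c;\gamma_0,\dots,\gamma_{n-1})$ the ranks strictly increase, and
$$(c;\gamma_0,\dots,\gamma_{i-1})\in P(\gamma_i)\qquad(i<n).\tag{1}$$
Let $T_{c,n}$ be the set of vertices $\gamma$ such that $P(\gamma)$ contains a path of colour $c$ and length $n$. We need three properties.

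**(P1)** Each vertex lies on paths of at most $\kappa$ colours.

**(P2)** Two paths with two common vertices have the same colour.

**(P3)** A path of colour $c$ lies in $\bigcup_nT_{c,n}$ and meets each $T_{c,n}$ at most once.

Property (P1) follows from (1). For (P2), let $\delta,\gamma$ be common vertices, with $\delta$ of smaller rank. The two initial segments preceding $\gamma$ both belong to $P(\gamma)$ and both contain $\delta$. By (V1) they are equal. For (P3), note that $\gamma_i\in T_{c,i}$ by (1), and that for fixed $c$ the sets $T_{c,n}$ are disjoint by (V1).

Define
$$K=K(L,\kappa)=\{A\subset\Gamma:\text{ every finite }F\subset A\text{ with }|F|\ge2\text{ lies on a path}\}.$$
This is an adequate family containing all singletons.

If $A\in K$ has at least two elements, then by (P2) all the paths in this definition have the same colour, which we call the colour of $A$. Let $K_c$ be the set of all such $A$ of colour $c$. The sets $K_c$ are pairwise disjoint. They are open, because any two elements of $A$ determine its colour. By (P3),
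$$A\in K_c\implies A\subset\bigcup_nT_{c,n}\ \text{ and }\ |A\cap T_{c,n}|\le1\text{ for all }n.\tag{2}$$
In particular all members of $K$ are countable, so $K$ is Corson compact.

For $\gamma\in\Gamma$, let $[\gamma]=\{A\in K:\gamma\in A\}$, and let $e_\gamma\in C(K)$ be its indicator function.

## 4. The lower bound

**Proposition 3.** *Let $N$ be metrizable of weight at most $\kappa$. Suppose that the values of an usco $\Phi$ from $N$ to $C_p(K)$ cover $\{e_\gamma:\gamma\in\Gamma\}$. Then $L\preceq N$.*

*Proof.* Choose $g:\Gamma\to N$ with $e_\gamma\in\Phi(g(\gamma))$ for every $\gamma$. We first observe:

$(*)$ *If $(c;\gamma_0,\dots,\gamma_{n-1})$ is a path for every $n$, then $(g(\gamma_n))_n$ does not converge in $N$.*

Otherwise, by (U1), the sequence $(e_{\gamma_n})$ has a pointwise cluster point $u\in C(K)$. The sets $A_m=\{\gamma_n:n<m\}$ converge in $K$ to $A=\{\gamma_n:n\in\omega\}$. But $u(A_m)=0$ for all $m$, while $u(A)=1$. This contradicts the continuity of $u$.

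Fix a base $\mathcal B$ of $N$ with $|\mathcal B|\le\kappa$. For $W\in\mathcal B$ make the following definitions.

- A path $p$ is *$W$-blocked* if there is no vertex $\gamma$ with $p\in P(\gamma)$ and $g(\gamma)\in W$.
- A pair $(h,n)\in H\times\omega$ is *$W$-bad* if, for $\kappa^+$ many $\xi$, there is a $W$-blocked path of colour $(h,\xi)$ and length $n$.
- $O_W$ is the union of the open sets $\{z\in bL:h(z)<2^{-n}\}$ over all $W$-bad pairs $(h,n)$.

For $y\in N$ put
$$\Psi(y)=bL\setminus\bigcup\{O_W:y\in W\in\mathcal B\}.$$
The complement of the graph of $\Psi$ is the open set $\bigcup_WW\times O_W$. So $\Psi$ is an usco into $bL$. It remains to show that the union of its values is exactly $L$.

*The values lie in $L$.* Let $y\in N$ and $z\in bL\setminus L$. Choose $h\in H$ with $h(z)=0$, and a local base $W_0\supset W_1\supset\cdots$ at $y$ consisting of members of $\mathcal B$.

For each $\xi<\kappa^+$, start from the path of length $0$ and colour $(h,\xi)$. If the current path $p$ has length $n$ and is not $W_n$-blocked, extend it by a vertex $\gamma$ with $p\in P(\gamma)$ and $g(\gamma)\in W_n$. By $(*)$ this process stops. It stops at a $W_{n(\xi)}$-blocked path of some length $n(\xi)$.

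Some $n$ equals $n(\xi)$ for $\kappa^+$ many $\xi$. Then $(h,n)$ is $W_n$-bad, so $z\in O_{W_n}$ and $z\notin\Psi(y)$.

*The values cover $L$.* Let $x\in L$, and well-order $\mathcal W=\{W\in\mathcal B:x\in O_W\}$. For each $W\in\mathcal W$ fix a $W$-bad pair $(h_W,n_W)$ with $h_W(x)<2^{-n_W}$.

Recursively choose a $W$-blocked path $p_W$ of length $n_W$ and of some colour $(h_W,\xi_W)$. Require this colour to differ from the colours of the earlier chosen paths, and from the colour of every path through one of their vertices. By (P1), at most $\kappa$ colours are excluded, while $\kappa^+$ are available. So the choice is possible.

The set $P=\{p_W:W\in\mathcal W\}$ and the point $x$ satisfy (V1) and (V2). Since $\kappa^+$ is regular, $P\subset\Pi_\alpha$ for some $\alpha<\kappa^+$. Thus $\gamma=(\alpha,x,P)$ is a vertex. For every $W\in\mathcal W$ the path $p_W\in P(\gamma)$ is $W$-blocked, so $g(\gamma)\notin W$. This says precisely that $x\in\Psi(g(\gamma))$. ∎

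## 5. The upper bound, and proofs of Theorem A and Corollary B

**Lemma 4.** *Let $\mu$ be a finite positive Radon measure on $K$, let $\varepsilon>0$, and let $x\in L$. There is a neighbourhood $V$ of $x$ in $L$ such that $\{\gamma\in f^{-1}(V):\mu([\gamma])>\varepsilon\}$ is finite.*

*Proof.* The sets $K_c$ are disjoint and open. By inner regularity there is a finite set $F$ of colours with $\mu(\bigcup_{c\notin F}K_c)<\varepsilon/3$. Put $\delta=\varepsilon/(3|F|+3)$.

The only member of $[\gamma]$ outside all the $K_c$ is $\{\gamma\}$. So if $\mu([\gamma])>\varepsilon$, one of the following holds:

(i) the point $\{\gamma\}$ of $K$ has mass greater than $\varepsilon/3$;

(ii) $\mu([\gamma]\cap K_c)>\delta$ for some $c\in F$.

Only finitely many $\gamma$ satisfy (i). Fix $c\in F$. By (2), a vertex satisfying (ii) for this $c$ belongs to some $T_{c,n}$. Also by (2), for fixed $n$ the sets $[\gamma]\cap K_c$, $\gamma\in T_{c,n}$, are pairwise disjoint. So each $T_{c,n}$ contains only finitely many such vertices.

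Let $V=\{x'\in L:h_c(x')>h_c(x)/2\text{ for all }c\in F\}$. This is a neighbourhood of $x$, because $h_c(x)>0$. By (V2), for each $c\in F$ the set $f^{-1}(V)$ meets $T_{c,n}$ for only finitely many $n$. The lemma follows. ∎

**Proposition 5.** $C(K)\preceq\widehat L$.

*Proof.* For $k\ge1$ and $x=(x_1,\dots,x_k)\in L^k$ put
$$\Phi_k(x)=\{0\}\cup\{e_{\gamma_1}\cdots e_{\gamma_k}:f(\gamma_i)=x_i\text{ for all }i\}.$$
Let $U$ be a weak neighbourhood of $0$. It contains $\{u:\int|u|\,d\mu\le\varepsilon\}$ for some positive Radon measure $\mu$ and some $\varepsilon>0$. If $e_{\gamma_1}\cdots e_{\gamma_k}\notin U$, then $\mu([\gamma_i])>\varepsilon$ for every $i$. By Lemma 4, $x$ has a neighbourhood $V$ such that only finitely many tuples $(\gamma_1,\dots,\gamma_k)$ satisfy
$$(f(\gamma_1),\dots,f(\gamma_k))\in V\quad\text{and}\quad e_{\gamma_1}\cdots e_{\gamma_k}\notin U.$$

In particular, $\Phi_k(x)\setminus U$ is finite for every such $U$, so $\Phi_k(x)$ is weakly compact. If $U\supset\Phi_k(x)$, none of the exceptional tuples is mapped to $x$. Removing their finitely many images from $V$ gives a neighbourhood of $x$ that $\Phi_k$ maps into $U$. Hence $\Phi_k$ is usco.

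By (U3), the set $D=\{1\}\cup\bigcup_k\Phi_k(L^k)$ satisfies $D\preceq\widehat L$. It is linearly dense by the Stone–Weierstrass theorem. Apply Lemma 1. ∎

**Proof of Theorem A.** The space $\widehat L$ is realcompact, and it is separable metrizable if $L$ is. Take $K=K(\widehat L,\kappa)$. The weight estimate follows from the bound on $|\Gamma|$. Since $\widehat L^{\,\omega}\times\omega^\omega\cong\widehat L$, Proposition 5 gives $C(K)\preceq\widehat L$.

Let $E$ be the closed span of the $e_\gamma$. As $K$ is closed under subsets, finite sums satisfy
$$\tfrac12\sup_{A\in K}\sum_{\gamma\in A}|a_\gamma|\le\Big\|\sum_\gamma a_\gamma e_\gamma\Big\|\le\sup_{A\in K}\sum_{\gamma\in A}|a_\gamma|.$$
So $(e_\gamma)$ is an unconditional basis of $E$.

If $\widehat L\preceq N$, then each of $C(K)$, $C_p(K)$ and $E$ is $\preceq N$. Conversely, if any of these three spaces is $\preceq N$, then Proposition 3, applied to $\widehat L$, gives $\widehat L\preceq N$. ∎

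**Proof of Corollary B.** Let $K_M$ be given by Theorem A with $L=M$ and $\kappa=\omega$. By Lemma 2(b), $C(K_M)$ is weakly $\mathcal C$-determined if and only if $\widehat M\preceq N$ for some $N\in\mathcal C$. By Lemma 2(a) and (c), this holds if and only if $M\in\mathcal C$.

If $\mathcal C\not\subset\mathcal D$, take $M\in\mathcal C\setminus\mathcal D$. Then $C(K_M)$ is weakly $\mathcal C$-determined but not weakly $\mathcal D$-determined. The other direction is trivial. ∎

## 6. Proof of Theorem C

We use three classical facts about a Gul'ko compact $K$.

- $K$ is Corson compact: it embeds in a cube $[0,1]^\Delta$ so that every point has countable support (Gul'ko; see [8, Chapter 7]).
- A Gul'ko compact with the countable chain condition is metrizable [3]. Hence every Radon measure on $K$ has separable support.
- There is a bounded linear injection $T:C(K)\to c_0(I)$ for some set $I$ (Vašák [13]).

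### Part 1

Let $K$ be an infinite Gul'ko compact and $X=C(K)$.

*Step 1: $X\times\omega^\omega\preceq X$.* An infinite Corson compact contains a nontrivial convergent sequence. So $X$ contains a complemented copy of $c_0$, and $X$ is isomorphic to $X\oplus c_0$. It suffices to show that $\omega^\omega\preceq c_0$.

The nonincreasing sequences in $c_0$ with entries in $\{0\}\cup\{2^{-k}:k\in\omega\}$ form a weakly closed set. The map $z\mapsto(|\{i:z_i=2^{-k}\}|)_k$ sends this set onto $\omega^\omega$. Each coordinate of this map is locally constant in the pointwise topology, so the map is continuous.

*Step 2: positive generators.* Embed $K$ in a cube as above. Let $U$ consist of $1$ and the nonzero finite products of coordinate functions. Then $U$ is linearly dense, and $0\le u\le1$ for $u\in U$. At each point of $K$ only countably many members of $U$ are nonzero. Since measures have separable support, each functional on $X$ vanishes on all but countably many members of $U$.

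Join $u,u'\in U$ if the supports of $Tu$ and $Tu'$ meet. These supports are countable, and each $i\in I$ lies in only countably many of them. So this graph has countable components. Write $U=\bigcup_{k\in\omega}U_k$, where each $U_k$ meets every component at most once. For each $k$, the vectors $Tu$, $u\in U_k$, then have disjoint supports.

Let $(k_n)$ list every natural number infinitely often, and put
$$Y=\prod_n\big(U_{k_n}\cup\{0\}\big),$$
with the product of the weak topologies. Then $Y^\omega\cong Y$. By (U3) and Lemma 1, $X\preceq\widehat Y$.

*Step 3: $Y\preceq X$.* Define $S:Y\to X$ by $S(v)=\sum_n2^{-n}v_n$. We check by (U1) that $x\mapsto S^{-1}(x)$ is usco.

Suppose that $S(v^j)\to x$ weakly, and pass to a universal subnet. For each $n$, the net $(v^j_n)_j$ is either eventually constant or eventually outside every finite set. In the first case let $v_n$ be its eventual value. In the second let $v_n=0$. Let $J$ be the set of indices $n$ of the second kind.

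We have $\sum_{n\notin J}2^{-n}v^j_n\to S(v)$ in norm. Hence
$$r^j:=\sum_{n\in J}2^{-n}v^j_n\longrightarrow x-S(v)\quad\text{weakly}.$$
For $n\in J$ and $i\in I$, disjointness of supports shows that $(Tv^j_n)(i)$ is eventually $0$. The tails of the series are uniformly small, so $Tr^j\to0$ coordinatewise. As $T$ is injective, $x=S(v)$, and $r^j\to0$ weakly.

For $n\in J$ we have $0\le2^{-n}v^j_n\le r^j$. Testing against positive measures gives $v^j_n\to0$ weakly. Thus $v^j\to v\in S^{-1}(x)$, as required.

*Conclusion.* Combining the steps,
$$X\preceq\widehat X\preceq\widehat Y\cong Y\times\omega^\omega\preceq X\times\omega^\omega\preceq X.$$
So $\operatorname{Sp}(X)=\operatorname{Sp}(\widehat L)$ for the Lindelöf $\Sigma$-space $L=X$.

Conversely, let $L$ be a nonempty Lindelöf $\Sigma$-space. Theorem A with $\kappa=\omega$ gives an infinite compact $K$ with $\operatorname{Sp}(C(K))=\operatorname{Sp}(\widehat L)$. This class is nonempty, so $K$ is Gul'ko. ∎

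### Part 2

A Bernstein set $M$ is not analytic, so $M\not\preceq\omega^\omega$ by Lemma 2(a). It therefore suffices to show that $X=C(K)\preceq M$ implies $X\preceq\omega^\omega$. We may assume that $K$ is infinite.

By Part 1 there is an usco from $M$ onto $X\times X$. Let $\Phi_1,\Phi_2$ be its compositions with the two projections. For $x\in X$, the set $D_x=\{m\in M:x\in\Phi_2(m)\}$ is closed in $M$, and $\Phi_1(D_x)=X$. If some $D_x$ is countable, then $X$ is $\sigma$-compact and we are done.

Suppose that every $D_x$ is uncountable. Let $\mathcal P$ be the Polish space of nonempty perfect subsets of $2^\omega$, with the Vietoris topology. For each $P\in\mathcal P$, the set $P\cap M$ is dense in $P$. Put
$$\Theta(P)=\bigcap_{m\in P\cap M}\Phi_2(m).$$
These compact sets cover $X$. Indeed, the closure of $D_x$ in $2^\omega$ contains some $P\in\mathcal P$, and then $x\in\Theta(P)$.

Let $O\supset\Theta(P)$ be open. By compactness there are $m_1,\dots,m_r\in P\cap M$ and open sets $O_i\supset\Phi_2(m_i)$ with $\bigcap_iO_i\subset O$. Choose open sets $V_i\ni m_i$ in $2^\omega$ with $\Phi_2(V_i\cap M)\subset O_i$. If $P'\in\mathcal P$ meets every $V_i$, then it meets every $V_i\cap M$, so $\Theta(P')\subset O$. Thus $\Theta$ is usco, and $X\preceq\mathcal P\preceq\omega^\omega$. ∎

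## 7. Proof of Theorem D

We need incomparability that survives countable products. It comes from a Bernstein-type recursion and a perfect set argument.

**Lemma 6.** *There are disjoint sets $B,F\subset2^\omega$, with $|2^\omega\setminus(B\cup F)|=\mathfrak c$, having the following property. If $B\subset M_n\subset2^\omega$ for all $n$, if $Z\subset2^\omega\setminus F$, and if $Z\preceq\omega^\omega\times\prod_nM_n$, then $Z\setminus\bigcup_nM_n$ is countable.*

*Proof.* Call a sequence $(u,u_0,u_1,\dots)$ a *system* if:

- $u:2^\omega\to2^\omega$ is a continuous injection;
- each $u_n$ is a continuous finite-to-one map from a clopen, possibly empty, subset of $2^\omega$ to $2^\omega$;
- $u_n(t)\ne u(t)$ whenever $u_n(t)$ is defined.

There are $\mathfrak c$ systems. Treat them in a recursion of length $\mathfrak c$. At each stage fewer than $\mathfrak c$ points have been used. So, for the current system, there is a $t$ such that $u(t)$ and all the defined $u_n(t)$ are unused. Put $u(t)$ into $F$ and these $u_n(t)$ into $B$. Mark one further unused point as used, to keep it outside $B\cup F$. This defines $B$ and $F$.

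Let $M_n$ and $Z$ be as in the statement, and suppose that $Z\setminus\bigcup_nM_n$ is uncountable. Take an usco from $\omega^\omega\times\prod_nM_n$ onto $Z$. Let $R$ be the closure of its graph in $\omega^\omega\times(2^\omega)^\omega\times2^\omega$, and fix a complete metric on this space. For $w=(a,(x_n)_n,z)$ write $\pi_n(w)=x_n$ and $\pi(w)=z$. By (U2),
$$w\in R\ \text{ and }\ \pi_n(w)\in M_n\text{ for all }n\implies\pi(w)\in Z.\tag{3}$$

Choose an uncountable subset $G$ of the graph on which $\pi$ is injective and takes values outside $\bigcup_nM_n$. We construct uncountable sets $G_s\subset G$, for $s\in2^{<\omega}$, decreasing along branches. With $n=|s|$, we require:

(a) $\operatorname{diam}G_s\le2^{-n}$, and $\pi_n(G_s)$ and $\pi(G_s)$ have disjoint closures;

(b) $\pi_n$ is constant or injective on $G_s$;

(c) if $\rho\in\{\pi,\pi_0,\dots,\pi_n\}$ is injective on $G_s$, then $\rho(G_{s^\frown0})$ and $\rho(G_{s^\frown1})$ have disjoint closures.

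Any uncountable subset of $G$ contains one of its condensation points $w$, and $\pi_n(w)\ne\pi(w)$. Intersecting with a small neighbourhood of $w$ gives (a). Passing to a further uncountable subset gives (b). For (c), intersect $G_s$ with small neighbourhoods of two distinct condensation points that belong to $G_s$. Then shrink both pieces to obtain (a) and (b) at the next level.

Let $w(t)$ be the unique point of $\bigcap_n\overline{G_{t|n}}$. The map $w:2^\omega\to R$ is continuous, and $u=\pi\circ w$ is injective by (c). By (b) and (c), on each cylinder $[s]$ with $|s|=n$, the map $\pi_n\circ w$ is either injective or constant with value in $M_n$. Let $u_n$ be its restriction to the union of the cylinders on which it is injective. By (a), $(u,u_0,u_1,\dots)$ is a system.

For the point $t$ chosen for this system, we have $\pi_n(w(t))\in M_n$ for every $n$, and $u(t)\in F$. By (3), $u(t)\in Z$. This contradicts $Z\cap F=\emptyset$. ∎

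**Proof of Theorem D.** We use a variant of Hausdorff's independent family. Identify $2^\omega\setminus(B\cup F)$ with the set of triples $(D,D',\alpha)$, where $D'\subset D\subset\mathfrak c$, the set $D$ is countable, and $\alpha<\omega_1$. For $\xi\subset\mathfrak c$ put
$$M_\xi=B\cup\{(D,D',\alpha):\xi\cap D=D'\},\qquad K_\xi=K_{M_\xi}.$$

Let $J$ be a nonempty countable set of indices, and let $N=\prod_{\eta\in J}M_\eta$. Let $\mathcal C$ be the nice class of separable metrizable spaces $M\preceq\widehat N$. It contains $M_\eta$ for all $\eta\in J$.

If $\xi\notin J$, choose a countable $D$ with $\xi\cap D\ne\eta\cap D$ for all $\eta\in J$. The triples $(D,\xi\cap D,\alpha)$ show that $M_\xi\setminus\bigcup_{\eta\in J}M_\eta$ is uncountable. By Lemma 6, $M_\xi\notin\mathcal C$. Now apply Corollary B.

This also shows that no $M_\xi$ is analytic, so for $J=\emptyset$ we may take $\mathcal C=\Sigma^1_1$. ∎

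## 8. Proof of Corollary E

Let $I$ be the set of pairs $(D,(D_n)_{n\in\omega})$, where $D\subset\lambda$ is countable and $D_n\subset D$ for all $n$. Then $|I|=\lambda$. The space $L=\omega^I$ is realcompact, has weight $\lambda$, and satisfies $\widehat L\cong L$.

Take $K$ from Theorem A with $\kappa=2^\lambda$. Since $C(K)\preceq L$, we have $Nag(C(K))\le\lambda$ and $\ell\Sigma(C(K))\le2^\lambda$.

Suppose that $C(K)\preceq N$, where $N$ is metrizable of weight less than $2^\lambda$. By Theorem A there is an usco $\Phi$ from $N$ onto $L$. For $\xi\subset\lambda$ define $x_\xi\in L$ as follows: $x_\xi(D,(D_n)_n)$ is the least $n$ with $\xi\cap D=D_n$, or $0$ if there is no such $n$. Choose $y_\xi\in N$ with $x_\xi\in\Phi(y_\xi)$.

Given distinct $\xi_0,\xi_1,\dots$, choose a countable $D$ on which their traces are distinct. At the coordinate $(D,(\xi_m\cap D)_m)$, the point $x_{\xi_n}$ has value $n$. So $(x_{\xi_n})$ has no cluster point, and by (U1) the sequence $(y_{\xi_n})$ does not converge.

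Since $N$ is first countable, every point of $N$ therefore has a neighbourhood that contains $y_\xi$ for only finitely many $\xi$. Fewer than $2^\lambda$ such neighbourhoods cover $N$. This is impossible, because there are $2^\lambda$ indices $\xi$. ∎
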